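\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem \ref{main}}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vt}{v_{tet}}
\newcommand{\vo}{v_{oct}}

\begin{document}
\title[Twisted Bipyramids and Sharp Bounds on Volumes]{Twisted Bipyramids and Sharp Bounds on Volumes of Hyperbolic Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$, we determine the best possible coefficient of a twist with $k$ crossings in a linear upper bound on the volume of a hyperbolic link. We also show that a multiple of the logarithm of the twist number can be subtracted from the bound, and that no function of faster growth can.
\end{abstract}
\maketitle

\section{Introduction}

The crossings in a reduced projection of a hyperbolic link $L$ group into maximal chains of bigons, which we call {\it twists}. The {\it length} of a twist is its number of crossings, and a crossing on no bigon is a twist of length 1. Write $t$ for the number of twists, $t_k$ for the number of length $k$, $g_k$ for the number of length at least $k$, and $c$ for the number of crossings. Let $\vt=1.01494\dots$ and $\vo=3.66386\dots$ be the volumes of the regular ideal tetrahedron and octahedron.

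Agol and D. Thurston \cite{Lack} proved that $\vol(S^3-L)\le 10\vt(t-1)$, and that links with very long twists make $10\vt$ optimal. Egorov and Vesnin \cite{EV} obtained $10\vt(t-1.4)$ for $t>8$. Dasbach and Tsvietkova \cite{DT} found smaller coefficients for short twists. Adams \cite{Adams} lowered these by placing a bipyramid at each twist. His BCB bound, for twist reduced alternating projections with $c\ge5$ and $t\ge3$ other than the Borromean rings, is
\begin{equation}\label{BCB}
\vol(S^3-L)< \vo t_1+6\vt t_2+(7.8549\dots)t_3+(9.2375\dots)t_4+10\vt g_5-a.
\end{equation}
Here $a$ is $15.4972$, $11\vt$, $10.088$, $10.2873$ or $12.111$, according as the longest twist has length $1,2,3,4$ or more. The coefficient $\vo$ is optimal by work of Champanerkar, Kofman and Purcell \cite{CKP1}, and $6\vt$ is attained by links in a thickened torus \cite{ACM,CKP2}.

We improve all the remaining coefficients. In Section 2 we define constants
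$$w_1=\vo,\quad w_2=6\vt,\quad w_3\approx7.555,\quad w_4\approx8.429,\quad w_5\approx8.955,\quad\dots$$
which increase strictly to $10\vt$. For $k\ge3$, $w_k$ is the maximum of an explicit concave function on a polytope.

\begin{thmmain}
There is an absolute constant $\kappa>0$ with the following property. If a hyperbolic link $L$ has a reduced projection, alternating or not, whose longest twist has length $m$, then
$$\vol(S^3-L)\le\sum_k w_kt_k-\max\{w_m,\ \kappa\ln t\}.$$
\end{thmmain}

The same proof gives $\vol(S^3-L)\le c\,\vo-\kappa\ln c$. In the earlier bounds known to us, only a bounded amount is subtracted.

The gain comes from the fact that some faces of the bipyramid at a twist are glued to one another, which restricts its shape. In Section 3 we find its maximal volume under this restriction, and in Section 4 we deduce the theorem. In Section 5 we show that, even for alternating links, no $w_k$ can be lowered and $\ln t$ cannot be replaced by a function of faster growth. Section 6 compares the bounds and sharpens the explicit constant, so that the result is below (\ref{BCB}) for every projection with $g_3\ge1$ to which (\ref{BCB}) applies.

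\section{Twisted Bipyramids}

For points of $\mathbb C\cup\{\infty\}$, let $[u,v,p,q]$ denote both the oriented ideal tetrahedron and its signed volume. The volume is positive if $u=\infty$ and the triangle $(v,p,q)$ is counterclockwise. It is alternating, M\"obius invariant, odd under complex conjugation, and continuous in each vertex separately. It is at most $\vt$, and
\begin{equation}\label{five}
[u,v,p,q]=[o,v,p,q]-[o,u,p,q]+[o,u,v,q]-[o,u,v,p].
\end{equation}

When the vertices are distinct, let $\theta,\xi,\eta$ be the signed dihedral angles at $uv$, $up$, $uq$, and hence at the opposite edges. For a {\it positive} tetrahedron they lie in $(0,\pi)$ and sum to $\pi$. Any other tetrahedron, including a flat one, is called {\it negative}; its angles lie in $[-\pi,0]$ and sum to $-\pi$. The volume is $\Lambda(\theta)+\Lambda(\xi)+\Lambda(\eta)$, where $\Lambda(x)=-\int_0^x\ln|2\sin y|\,dy$.

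A positive tetrahedron with an angle $x$ has volume at most $f(x)=2\Lambda(x/2)$, with equality when its other two angles agree. The function $f$ is concave on $[0,\pi]$, with maximum $f(\pi/3)=\vt$. Also $f(\pi/2)=\vo/4$ and $f(2\pi/3)=2\vt/3$.

As in the method of Casson and Rivin \cite{FG,Rivin}, we use that volume is concave on the simplex of nonnegative angles, with negative definite Hessian in the interior. So if $\phi^*$ stays in a compact subset of the interior, there is $c_0>0$ such that every $\phi$ in the simplex satisfies
\begin{equation}\label{tangent}
\vol(\phi)\le\vol(\phi^*)-\sum_{i=1}^3(\phi_i-\phi_i^*)\ln\sin\phi_i^*-c_0|\phi-\phi^*|^2.
\end{equation}

\subsection{The contribution of a twist}
D. Thurston's octahedral decomposition has a vertex above the projection and a vertex below it. It subdivides into one tetrahedron for each corner of each region \cite[Section 4]{Adams}. We straighten it as in \cite{Inoue,IK}.

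A {\it coloring} of the projection consists of a point $U$, a point $D_R$ for each region $R$, and a parabolic transformation for each arc. The parabolics satisfy the Wirtinger relations. Crossing an arc changes $D_R$ by its parabolic or the inverse, according to the direction. The {\it volume} of the coloring is the sum over all corners of $[U,D_R,p,q]$, where $p$ and $q$ are the fixed points for the two edges of the corner, in counterclockwise order around $R$.

The holonomy of a hyperbolic link gives a coloring for any choice of $U$ and of one $D_R$, since finite vertices may be sent anywhere when straightening. Its volume is $\pm\vol(S^3-L)$, and we conjugate if necessary to make the sign positive. We also use that, for an ideally triangulated hyperbolic manifold, the straightened volume of any representation is at most the hyperbolic volume \cite{Fra}.

In a twist of length $k$, number the arcs $0,\dots,k+1$ so that at the $j$th crossing, arc $j$ passes over and arcs $j\pm1$ end. Two regions run along the {\it sides} of the twist and two touch its {\it ends}. Let $D$ be the point of the side region bordering arcs $1,\dots,k+1$, and $D'$ the point of the other. Let $x_j$ be the parabolic for crossing arc $j$ from the first side toward the second, and $p_j$ its fixed point.

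The Wirtinger relations say that $M=(x_jx_{j+1})^{-1}$ is independent of $j$. We use this to define $x_j$ and $p_j$ for all integers $j$. Then
$$x_jp_{j+1}=p_{j-1},\qquad Mp_j=p_{j+2},\qquad D'=M^{-1}D.$$
The two corners of each bigon cancel, so the twist contributes
\begin{equation}\label{fan}
V=E+E'+\sum_{j=1}^k(A_j+A_j'),
\end{equation}
where
\begin{align*}
A_j&=[U,D,p_j,p_{j+1}],& E&=[U,x_1D,p_0,p_1],\\
A_j'&=[U,D',p_j,p_{j-1}],& E'&=[U,x_{k+1}D,p_{k+1},p_k].
\end{align*}
These tetrahedra make up Adams's $(2k+2)$-bipyramid. We call the data $(x_0,x_1,U,D)$ a {\it twisted bipyramid} of length $k$ and volume $V$.

The four surrounding regions give a quadrilateral $Q=(D,x_1D,D',x_{k+1}D)$. In (\ref{fan}) we assumed that these regions occur counterclockwise in the projection. For a twist of the other handedness the contribution is $-V$, which is the volume of the complex conjugate data.

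Let $\angle_j(u,v)$ be the angle $\theta$ of $[u,v,p_j,p_{j+1}]$. It is a rotation angle about $p_jp_{j+1}$, so $\angle_j(u,v)+\angle_j(v,w)\equiv\angle_j(u,w)$. All congruences are modulo $2\pi$. Applying $x_j$ gives an oriented isometry
\begin{equation}\label{shift}
[u,v,p_j,p_{j+1}]\cong[x_jv,x_ju,p_{j-1},p_j].
\end{equation}
Hence $\angle_j(U,x_{j+1}D)\equiv\theta(A_j')+\angle_{j-1}(U,x_jD)+\theta(A_j)$, and summing gives
\begin{equation}\label{R0}
\Theta:=\theta(E)+\theta(E')+\sum_{j=1}^k\big(\theta(A_j)+\theta(A_j')\big)\equiv0.
\end{equation}
For $2\le j\le k-1$, the tetrahedra $A_{j-1},A_j,A'_{j+1},A'_j$ surround the edge $Up_j$. Likewise $A_j,A_{j+1},MA_j',MA_{j-1}'$ surround $Dp_{j+1}$. So
\begin{align}
\eta(A_{j-1})+\xi(A_j)+\xi(A_j')+\eta(A_{j+1}')&\equiv0,\label{R1}\\
\eta(A_{j-1}')+\xi(A_j')+\xi(A_j)+\eta(A_{j+1})&\equiv0.\label{R2}
\end{align}

For long twists we need a second formula. Let $o$ be a fixed point of $M$, and put $y_0=U$, $y_1=D$, $y_{j+2}=My_j$. Apply (\ref{five}) to each $A_j$ and $A'_j$. Since $[o,D',p_j,p_{j+1}]=[o,D,p_{j+2},p_{j+3}]$, the sum telescopes to
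\begin{equation}\label{ten}
\begin{split}
V=E+E'&+\sum_{j=0}^1\big([o,p_j,p_{j+1},y_j]+[o,y_{j-1},y_j,p_{k+j}]\big)\\
&+\sum_{j=0}^1\big([o,y_j,y_{j-1},p_j]+[o,p_{k+j+1},p_{k+j},y_j]\big).
\end{split}
\end{equation}
These are the ten tetrahedra of Agol and Thurston, with the crossing circle filled in. With $o=\infty$, call the four triangles in the first sum {\it upward} and the four in the second {\it downward}. The last listed vertex of each is its {\it apex}. Finally, (\ref{shift}) shows that
\begin{equation}\label{const}
\text{the shape of }[o,x_{j+1}o,p_j,p_{j+1}]\text{ is independent of }j.
\end{equation}

\subsection{The constants}
Put $w_1=\vo$ and $w_2=6\vt$. For $k\ge3$, let $w_k$ be the maximum of
\begin{align*}
G=4\big(&\Lambda(\alpha+\alpha')+\Lambda(\beta+\beta')+\Lambda(\gamma+\gamma')\\
+{}&\Lambda(\alpha-\alpha')+\Lambda(\beta-\beta')+\Lambda(\gamma-\gamma')+\Lambda(\pi/2-\alpha)\big)
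\end{align*}
on the polytope $\Omega_k$ defined by
\begin{gather*}
\alpha+\beta+\gamma=\pi,\qquad \alpha'+\beta'+\gamma'=0,\qquad k\alpha'-\beta'+\gamma'\ge\pi,\\
|\alpha'|\le\alpha\le\pi/2,\qquad|\beta'|\le\beta,\qquad|\gamma'|\le\gamma.
\end{gather*}
Thus $G=4\vol(T_+)+4\vol(T_-)+2f(\pi-2\alpha)$, where $T_\pm$ is the tetrahedron with angles $\alpha\pm\alpha',\beta\pm\beta',\gamma\pm\gamma'$. Evaluating at $(\alpha,\beta,\gamma)=(65^\circ,70^\circ,45^\circ)$, $\alpha'=-\beta'=\pi/(k+1)$, $\gamma'=0$ gives
\begin{equation}\label{num}
w_3>7.48,\qquad w_4>8.42,\qquad w_5>8.88.
\end{equation}

On $\Omega_k$ we have $(k+1)\alpha'+2\gamma'\ge\pi$ and $\gamma'\le\pi/2$. Hence $\alpha'\ge0$ and $\Omega_k\subset\Omega_{k+1}$. If $T_+$ or $T_-$ has a zero angle then $G\le6\vt$, and if $\alpha=\pi/2$ then $G\le2\vo<7.33$. So at a maximum, the angles of $T_\pm$ and $\pi-2\alpha$ are bounded away from zero, uniformly in $k$.

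Shrinking $(\alpha',\beta',\gamma')$ increases $G$, by strict concavity and evenness. So $k\alpha'-\beta'+\gamma'=\pi$ at a maximum. Since $\alpha'>0$ there, $w_k<w_{k+1}$. Taking $\alpha=\beta=\gamma$, $\alpha'=\pi/k$ and $\beta'=\gamma'$ shows that $w_k\to10\vt$. Table \ref{tab} gives rounded values.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}\hline
$k$&$(\alpha,\beta,\alpha')$ in degrees&$w_k$&coefficient in (\ref{BCB})\\\hline
1&&3.664&3.664\\
2&&6.090&6.090\\
3&$(64.0,\ 76.3,\ 42.5)$&7.555&7.855\\
4&$(64.5,\ 68.5,\ 36.6)$&8.429&9.238\\
5&$(64.0,\ 64.4,\ 31.5)$&8.955&10.149\\
6&$(63.2,\ 62.4,\ 27.4)$&9.283&10.149\\\hline
\end{tabular}
\medskip
\caption{The constants $w_k$, with approximate maximum points.}\label{tab}
\end{table}

\section{Maximal Twisted Bipyramids}

We first construct a twisted bipyramid of volume $w_k$, called the {\it model}, and then prove that it is maximal. For $s\in\mathbb C$, write $u_j=(2j-k-1)s/2$ and $C_\pm=\cosh((k\pm1)s/2)$.

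\begin{lem}\label{model}
For each $k\ge1$ there are $\alpha\in(0,\pi/2)$, $h\in\mathbb C$ with $h+\bar h=\sec\alpha$, and a twisted bipyramid of length $k$ and volume $w_k$ such that $U=\infty$,
\begin{gather*}
Q=(1,\ i\tan\alpha,\ -1,\ -i\tan\alpha),\\
p_0=-p_{k+1}=-1+he^{i\alpha},\qquad p_1=-p_k=1-he^{-i\alpha}.
\end{gather*}
\end{lem}

\begin{proof}
We begin by finding $s$ and $\alpha$ with $\sinh s\cosh s\ne0$ and
\begin{equation}\label{salpha}
C_-^2=e^{2i\alpha}C_+^2,\qquad|\sinh s|^2=2\cos\alpha\,|C_+|^2.
\end{equation}
For $k=1$, take $\alpha=\pi/4$ and $\cosh s=e^{-i\alpha}$. For $k=2$, take $\alpha=\pi/3$ and $2\cosh s=1+e^{-i\alpha}$.

For $k\ge3$, fix a maximum point of $G$. Put
$$\rho_\alpha=\ln\frac{\sin(\alpha+\alpha')}{\sin(\alpha-\alpha')},\qquad N_\alpha=\sin(\alpha+\alpha')\sin(\alpha-\alpha'),$$
and similarly for $\beta$ and $\gamma$. Varying $(\alpha,\beta,\gamma)$, and varying $(\alpha',\beta',\gamma')$ in the direction $(2,k-1,-k-1)$, we find
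\begin{equation}\label{crit}
N_\beta=N_\gamma=\frac{N_\alpha}{2\cos\alpha},\qquad2\rho_\alpha+(k-1)\rho_\beta-(k+1)\rho_\gamma=0.
\end{equation}
Let $z_\pm=e^{i(\beta\pm\beta')}\sin(\gamma\pm\gamma')/\sin(\alpha\pm\alpha')$, so that $T_\pm=[\infty,0,1,z_\pm]$ and $z_+\ne z_-$. Set $s=\frac12(\rho_\beta-\rho_\gamma)+i\alpha'$ and
$$\mu=\frac{1-z_+}{1-z_-}=e^{\rho_\beta-\rho_\alpha-2i\gamma'},\qquad\lambda=\frac{\mu z_-}{z_+}=e^{2s}.$$
Then $\lambda\neq\pm1$, and $z_\pm=(\mu^{\pm1}-1)/(\lambda^{\pm1}-1)$. From (\ref{crit}) and $(k+1)\alpha'+2\gamma'=\pi$ we get $\mu=-e^{(k+1)s}$. Therefore
\begin{align*}
-C_+^2/\sinh^2s&=z_+z_-=e^{2i\beta}N_\gamma/N_\alpha,\\
-C_-^2/\sinh^2s&=(1-z_+)(1-z_-)=e^{-2i\gamma}N_\beta/N_\alpha,
\end{align*}
and (\ref{salpha}) follows.

Now let $k$ be arbitrary. Define $P_j=(\sinh u_j,\cosh u_j)\in\mathbb C^2$ and parabolics
$$x_jv=v+2\coth s\,\det(P_j,v)P_j.$$
Then $x_jP_j=P_j$ and $x_jP_{j+1}=-P_{j-1}$. So $x_jx_{j+1}$ sends $P_{j+1},P_{j+2}$ to $-P_{j-1},-P_j$. It therefore equals $-\left(\begin{smallmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{smallmatrix}\right)^{-2}$ for all $j$. Taking $U=\infty$ and $D=\coth s$ gives a twisted bipyramid with $p_j=\tanh u_j$ and $y_j=\coth js$. The map $z\mapsto-z$ conjugates $x_j$ to $x_{k+1-j}^{-1}$. It exchanges $A_j$ with $A'_{k+1-j}$ and $E$ with $E'$.

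Using the identity $\sinh^2s=2C_+C_-\cosh s-C_+^2-C_-^2$, one computes
$$x_1D=\frac{C_-^2-C_+^2}{C_-^2+C_+^2}\coth s=i\tan\alpha\coth s.$$
Define $h$ by $he^{i\alpha}=C_-/(C_+\cosh s)$. The same identity reads $\sinh^2s=2e^{i\alpha}C_+^2(h^{-1}-\cos\alpha)$. So (\ref{salpha}) gives $|h^{-1}-\cos\alpha|=\cos\alpha$, that is, $h+\bar h=\sec\alpha$. After we multiply all points by $\tanh s$, the addition formula for $\cosh$ gives the stated positions.

It remains to find $V$. Since $(p_1-i\tan\alpha)/(p_0-i\tan\alpha)=e^{i(\pi-2\alpha)}$, we have $E=E'=f(\pi-2\alpha)$. For $k\le2$,
$$\frac{p_{j+1}-D}{p_j-D}=\frac{\cosh^2u_j}{\cosh u_{j-1}\cosh u_{j+1}}=e^{\pi i/(k+1)},$$
so $V=(2k+2)f(\pi/(k+1))=w_k$. For $k\ge3$, the M\"obius map $z\mapsto(z+\mu)/(z-\mu)$ takes $\lambda^j$ to $\tanh u_j$ and $\mu\lambda^j$ to $\coth js$. In the coordinate $z$, $M$ fixes $0$ and $\infty$. As $\mu^2=\lambda^{k+1}$, the upward triangles for $o=\infty$ are similar to $(1,\lambda,\mu)$ and the downward ones to $(1,\lambda^{-1},\mu^{-1})$. They give $T_+$ and $T_-$, so $V=w_k$ by (\ref{ten}).
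\end{proof}

Note that using the other fixed point $o=0$ exchanges $T_+$ and $T_-$.

Call a twisted bipyramid {\it nondegenerate} if each tetrahedron has distinct vertices, in (\ref{fan}) when $k\le4$ and in (\ref{ten}) when $k\ge5$.

\begin{thm}\label{max}
Every twisted bipyramid of length $k$ has $V\le w_k$. Moreover, there are $\epsilon,C>0$, independent of $k$, such that the following holds. Suppose the bipyramid is nondegenerate, $U=\infty$, and $d=w_k-V<\epsilon$. Then for some $r>0$, the signed area of $Q$ is at least $r^2/C$, and each side length $\ell$ of $Q$ satisfies $|\ell/r-1|\le C\sqrt d\le1$.
\end{thm}

\begin{proof}
If $p_0=p_1$, all the $p_j$ coincide and $V=0$. Otherwise $p_j\ne p_{j+1}$ and $p_j\ne o$ for all $j$, so generic $U$ and $D$ give a nondegenerate bipyramid. By separate continuity we may assume nondegeneracy. We may also assume
\begin{equation}\label{near}
V>w_k-0.1.
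\end{equation}
The angle relations hold only modulo $2\pi$, and tetrahedra may be negative. We use (\ref{near}) to remove both difficulties, and then compare with the model.

\medskip\noindent{\it Step 1. If $k\le4$, all tetrahedra in (\ref{fan}) are positive and $\Theta=2\pi$.}

For $k\le3$, a negative tetrahedron gives $V\le(2k+1)\vt$. If all are positive, then $\Theta\ge4\pi$ is impossible for $k=1$, gives $V\le4\vt$ for $k=2$, and gives $V\le2\vo$ for $k=3$. Each bound contradicts (\ref{near}).

Let $k=4$. Then $V>8.32>8\vt$, so at most one tetrahedron is negative. Suppose one is. The relations (\ref{R1}) involve the six tetrahedra $A_1,A_2,A_3,A_2',A_3',A_4'$. Exchanging primed and unprimed letters exchanges (\ref{R1}) and (\ref{R2}). So we may assume that the negative one is either none of these six, or is $A_2$ or $A_3'$. Put
$$S=\eta(A_1)+\xi(A_2')+\xi(A_3)+\eta(A_4').$$

In the first case both sums in (\ref{R1}) equal $2\pi$. Adding them gives $S=2\pi+2x$, where $x$ is the mean of $\theta(A_2)$ and $\theta(A_3')$. The six volumes total at most $4f(\pi/2+x/2)+2f(x)$. This concave function is critical at $x=\pi/5$, where it is less than $4.99$. So $V<4.99+3\vt<8.32$.

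In the second case, each relation (\ref{R1}) contains one angle of the negative tetrahedron and three positive angles. If these three sum to at least $2\pi$, then $V\le3f(2\pi/3)+6\vt=8\vt$. So both sums in (\ref{R1}) are zero. Adding them gives $S\le x$, where $x$ is the angle $\theta$ of the positive one of $A_2,A_3'$. The six volumes total at most $4f(x/4)+f(x)$. The tangent line at $x=2\pi/3$ has height $4.134\dots$ and slope $0.109\dots$, so this is less than $4.25$ on $[0,\pi]$. Then $V<4.25+4\vt<8.32$.

So all ten tetrahedra are positive, and the four sums in (\ref{R1}) and (\ref{R2}) total $8\pi$. In this total, use $\eta<\pi-\theta$ for the indices $1,4$ and $\xi+\eta=\pi-\theta$ for the indices $2,3$. The result is
$$\xi(A_2)+\xi(A_2')+\xi(A_3)+\xi(A_3')+\theta(E)+\theta(E')>\Theta.$$
If $\Theta\ge4\pi$, then $V\le6f(2\pi/3)+4\vt=8\vt$. Hence $\Theta=2\pi$.

\medskip\noindent{\it Step 2. Comparison with the model for $k\le4$.}

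Put $b_j=|\cosh u_j|/|C_+|$. Then $b_0=b_1=b_k=b_{k+1}=1$. For $2\le j\le k-1$ we have $u_j\in\{0,\pm s/2\}$, so $b_j\ne0$. Thus the model is nondegenerate, and Step 1 applies to it too. The side lengths of its triangles give
$$\sin\theta:\sin\xi:\sin\eta=2\cos\alpha:b_j^2:b_{j-1}b_{j+1}$$
for $A_j$ and $A_j'$, and $2\cos\alpha:1:1$ for $E$ and $E'$.

Sum (\ref{tangent}) over the tetrahedra, with $\phi^*$ taken from the model. Up to sign, the linear term is $\ln(2\cos\alpha)$ times the change in $\Theta$, plus $\ln b_j$ times the change in the sum of (\ref{R1}) and (\ref{R2}) for each $2\le j\le k-1$. All these changes vanish, since $\Theta$ and each of the sums equal $2\pi$ in both bipyramids. Hence
\begin{equation}\label{stable}
V\le w_k-c_0\sum|\phi-\phi^*|^2.
\end{equation}

\medskip\noindent{\it Step 3. The torus of triangles for $k\ge5$.}

Now $V>8.78$. Place $o$ at $\infty$. Triangulate the plane using the lattice generated by $e_1=1$ and $e_2=e^{\pi i/3}$. Let $\sigma=2e_2-(k+1)e_1$, and let $\Gamma$ be generated by $2e_1$ and $\sigma$. Define a map $\Phi$ to $\mathbb C$, affine on each triangle, by
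$$\Phi(je_1)=p_j,\qquad\Phi(je_1+e_2)=y_j,\qquad\Phi(v+\sigma)=\Phi(v).$$
Then $\Phi(v+2e_1)=M\Phi(v)$. The torus $\mathbb C/\Gamma$ has four vertices and eight triangles, whose images are the triangles of (\ref{ten}). Each vertex meets six distinct triangles, and its signed angle sum is a multiple of $2\pi$.

At most one triangle is negative, since $V>8\vt$. If one is, all the angles total $6\pi$, so some vertex has angle sum at most $0$. Five positive angles there total at most $\pi$, and $V\le5f(\pi/5)+4\vt<8.68$. So all eight are positive, and every vertex has angle sum $2\pi$.

Thus $\Phi$ is the developing map of a similarity structure on the torus. In a uniformizing coordinate $z$, the function $\Phi''/\Phi'$ is entire and doubly periodic, hence a constant $\nu$. Since $\Phi$ has a period, $\nu\ne0$, and $\Phi$ is an affine function of $e^{\nu z}$. Let $\omega:\Gamma\to\mathbb R$ be the homomorphism giving the total rotation of $\Phi$. It follows that $\omega(\sigma)$ is a {\it nonzero} multiple of $2\pi$.

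Write the mean angles of the upward triangles, at the apex, first vertex and second vertex, as $\alpha+\alpha',\beta+\beta',\gamma+\gamma'$. Write those of the downward triangles as $\alpha-\alpha',\beta-\beta',\gamma-\gamma'$. Moving a horizontal edge by $e_2$ turns its image by the second angle of a downward triangle minus that of an upward one. Moving it by $e_2-e_1$ turns its image by the first angle of an upward triangle minus that of a downward one. Extending $\omega$ linearly and averaging, we get $\omega(e_2)=-2\gamma'$ and $\omega(e_2-e_1)=2\beta'$, so $\omega(e_1)=2\alpha'$. Therefore
$$|k\alpha'-\beta'+\gamma'|=|\omega(\sigma)|/2\ge\pi.$$
We assume $k\alpha'-\beta'+\gamma'\ge\pi$. Otherwise, exchange upward and downward in what follows, and use the model with its other fixed point.

\medskip\noindent{\it Step 4. Comparison with the model for $k\ge5$.}

Four triangles have a base of the form $p_jp_{j+1}$. The angles at the two vertices $0,e_1$ of the torus total $4\pi$. This says that the apex angles of these four triangles have the same sum as those of the other four, namely $4\alpha$. By (\ref{shift}),
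\begin{align*}
\angle_0(o,U)+\theta(E)+\angle_1(o,D)&\equiv\angle_0(o,x_1o),\\
\angle_{k+1}(D,o)+\theta(E')+\angle_k(U,o)&\equiv-\angle_k(o,x_{k+1}o).
\end{align*}
Adding and using (\ref{const}) gives $4\alpha+\theta(E)+\theta(E')\equiv0$.

Suppose $E$ or $E'$ is negative. If $\alpha\notin[\pi/6,4\pi/9]$, then $V\le8f(\alpha)+\vt<8.77$. Otherwise the mean angles lie in $\Omega_k$ and $f(\pi-2\alpha)\ge2\vt/3$. By concavity, $V\le w_k-2f(\pi-2\alpha)+\vt\le w_k-\vt/3$. Both bounds contradict (\ref{near}), so $E$ and $E'$ are positive.

If $4\alpha+\theta(E)+\theta(E')\ge4\pi$, then $V\le6f(2\pi/3)+4\vt=8\vt$. So this sum is $2\pi$, and the mean angles form a point $X\in\Omega_k$. Sum (\ref{tangent}) over the ten tetrahedra. The linear term is $dG_{X^*}(X-X^*)$, where $X^*$ is the maximum point defining the model. This is nonpositive, so (\ref{stable}) holds again, with $c_0$ independent of $k$.

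\medskip\noindent{\it Step 5. The quadrilateral.}

By (\ref{stable}), $V\le w_k$, and all angles are within $O(\sqrt d)$ of those of the model. Put $U=\infty$. Up to similarity, $Q$ is a smooth function of these angles, for the following reasons.
\begin{itemize}
\item For $k\ge5$, the six tetrahedra of (\ref{ten}) with vertex $U$ give six triangles. They are joined along sides in a pattern independent of $k$, and their vertices include those of $Q$.
\item For $2\le k\le4$, the triangles of (\ref{fan}) are likewise joined along sides.
\item For $k=1$, the four shapes determine the octahedron with axis $p_0p_1$ and equator $U,x_1D,x_1U,D'$. They therefore determine the parabolic $x_1$, and $Q$.
\end{itemize}
The angles of the models are bounded away from zero uniformly in $k$. So are the angles $2\alpha$ and $\pi-2\alpha$ of their counterclockwise rhombi $Q$. The last assertion follows for small $\epsilon$.
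\end{proof}

\section{Assembling the Bipyramids}

A twist of nearly maximal volume gives nearly a rhombus, and these quadrilaterals must fit together to form a map of a sphere into the plane. This is the source of the logarithm.

\begin{thm}\label{main}
There is an absolute constant $\kappa>0$ with the following property. If a hyperbolic link $L$ has a reduced projection, alternating or not, whose longest twist has length $m$, then
$$\vol(S^3-L)\le\sum_k w_kt_k-\max\{w_m,\ \kappa\ln t\}.$$
\end{thm}

\begin{proof}
Let $\Delta=\sum w_kt_k-\vol(S^3-L)$. For any coloring coming from the holonomy, $\Delta$ is the sum over the twists of the deficits $d=w_k-V$. These are nonnegative by Theorem \ref{max}.

First choose the coloring so that $U=D=o$ at a longest twist. Then $D'=o$ as well, so every $A_j$ and $A'_j$ vanishes. Also $E+E'=0$ by (\ref{const}). Hence $\Delta\ge w_m\ge\vo$.

Next choose $U$ and $D$ generically, and move $U$ to $\infty$. Each twist has a quadrilateral in $\mathbb C$, which we traverse in the counterclockwise order of its regions. Twists joined by a strand share a side, and traverse it in opposite directions. Call a twist {\it good} if $d<\epsilon$. At most $\Delta/\epsilon$ twists are bad. The conclusion of Theorem \ref{max} holds for good twists of either handedness, since conjugating and reversing the order each change the sign of the area.

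Number the good twists $1,\dots,n$ so that $r_1\ge\dots\ge r_n$. Let $\delta_i$ be the sum of $\sqrt d$ over the $i$th twist and its good neighbors across its four sides. Then $\sum\delta_i^2\le25\Delta$.

Fix $N\le n$. Let $\psi=1/\max\{r_i,r_N\}$ on the $i$th good twist, and $\psi=0$ on bad twists. For $x>0$, add up the quadrilaterals with $\psi>x$ and cancel shared sides. The result is a union of closed polygons, with total length $l(x)$ and total signed area $a(x)\le l(x)^2$. Since $a$ is nonnegative and nonincreasing, $x\sqrt{a(x)}\le\int_0^x\sqrt a$. Therefore
$$\frac NC\le\int_0^\infty2x\,a(x)\,dx\le\Big(\int_0^\infty\!\sqrt a\Big)^2\le\Big(\int_0^\infty l\Big)^2=\Big(\sum_{\text{sides}}\ell\,|\psi-\psi'|\Big)^2,$$
where $\psi,\psi'$ are the values on the two twists sharing a side of length $\ell$.

A side of a bad twist contributes at most 2 to the last sum. A side between good twists $i$ and $j$ contributes nothing if $i,j\ge N$. Otherwise it contributes at most $|\ell/r_i-\ell/r_j|\le C(\sqrt{d_i}+\sqrt{d_j})$. So for an absolute constant $C_1$,
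$$\sqrt N\le C_1(\delta_1+\dots+\delta_N+\Delta).$$
For $N\ge N_0=\lceil(2C_1\Delta)^2\rceil$, the mean of $\delta_1,\dots,\delta_N$ is thus at least $1/(2C_1\sqrt N)$. By Hardy's inequality,
$$\sum_{N=N_0}^n\frac1{4C_1^2N}\le\sum_{N=1}^n\Big(\frac{\delta_1+\dots+\delta_N}{N}\Big)^2\le4\sum_{i=1}^n\delta_i^2\le100\Delta.$$
Hence $t\le N_0e^{400C_1^2\Delta}+\Delta/\epsilon$. As $\Delta\ge\vo$, this is at most $e^{\Delta/\kappa}$ for an absolute $\kappa>0$.
\end{proof}

The proof did not use that the bigon chains are maximal. Treating each crossing as a twist gives $\vol(S^3-L)\le c\,\vo-\kappa\ln c$.

\section{Sharpness}

The first theorem of this section shows that no $w_k$ can be lowered, even if the other coefficients are raised and $o(t)$ is added to the bound.

\begin{thm}
Fix $k\ge1$. For every large odd $n$, there is a hyperbolic link $L_n$ with a reduced alternating projection consisting of $2n^2$ twists of length $k$ and fewer than $10n$ other crossings, such that $\vol(S^3-L_n)\ge2n^2w_k-O(1)$.
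\end{thm}

\begin{proof}
Tile the plane by translates of the rhombus $Q$ of Lemma \ref{model}, shaded black and white like a checkerboard. In each black tile draw a twist of length $k$, with one strand leaving through each side, and color it by a translate of the model. The region containing a vertex of the tiling then has that vertex as its point $D_R$. In each white tile, use a translate of the image of this picture and its coloring under $z\mapsto\bar z$.

The colorings agree along the sides. Indeed, along $[1,i\tan\alpha]$, arc 1 of the black tile meets arc 0 of a white tile. The fixed point of the latter is
$$\bar p_0+1+i\tan\alpha=\bar he^{-i\alpha}+i\tan\alpha=1-he^{-i\alpha}=p_1.$$
Both parabolics fix this point and send $1$ to $i\tan\alpha$, so they are equal. The other sides follow by applying $z\mapsto-z$ and $z\mapsto\bar z$. The projection is alternating, since arc 1 passes over at the first crossing of a twist and arc 0 passes under.

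Choose affine coordinates in which the vertices of the tiling form $\mathbb Z^2$. Let $X_n$ be the complement of the quotient link in $(\mathbb R^2/2n\mathbb Z^2)\times\mathbb R$. Its projection is reduced and alternating, its regions are disks, and no disk whose boundary meets it in two points contains a crossing. Such links are hyperbolic \cite[Theorems 1 and 2]{Aetal}. The coloring is equivariant under translations, so it defines a representation of $\pi_1(X_n)$ of volume $4n^2w_k$. By \cite{Fra}, $\vol(X_n)\ge4n^2w_k$.

The projection is invariant under the half-turn about the origin. Taking the quotient of the torus gives an alternating link $K_n$, with $2n^2$ twists, on a sphere with four branch points. These points are joined in pairs by the segments $[0,n]\times\{0\}$ and $[0,n]\times\{n\}$, each of which crosses $n$ strands. For each segment, add a circle that runs above it, returns below it, and pierces the sphere at its two ends. Call the resulting link $J_n$.

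The double cover of $S^3-K_n$ branched over the two circles is the Dehn filling $X_n'$ of the top and bottom cusps of $X_n$ along the slope $(2n,0)$. In cusp neighborhoods lifted from $X_1$, these slopes have length at least a fixed multiple of $n$. By \cite[Theorem 1.1]{FKP}, filling along slopes of length at least $\ell>2\pi$ gives a hyperbolic manifold and multiplies volume by at least $(1-(2\pi/\ell)^2)^{3/2}$. So $\vol(X_n')\ge4n^2w_k-O(1)$.

We now make $J_n$ alternating by adding components. Draw each of the two circles as a thin oval, which passes over the $n$ strands on one side and under them on the other. Choose the sides so that the odd-numbered strands remain alternating. For each even-numbered strand, draw a small circle around its two crossings with the oval. Since $n$ is odd, the small circles cross each nonalternating edge exactly once, and cross no other edge. Around a small circle, edges with two overcrossing ends alternate with edges with two undercrossing ends. So the new crossings can be chosen to give an alternating link $L_n$. In all, $10n-6$ crossings have been added to $K_n$.

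The projection is connected and reduced, no two regions share more than one edge, and it is not a closed 2-braid. So $L_n$ is hyperbolic \cite{Men}. Simplicial volume is proportional to volume for hyperbolic manifolds, is multiplicative under covers, and does not increase under Dehn filling \cite[Chapter 6]{Th}. A double cover of $S^3-L_n$ can be filled to give $X_n'$. Hence $2\vol(S^3-L_n)\ge\vol(X_n')$.
\end{proof}

The second theorem shows that $\ln t$ is the right order for the subtracted term.

\begin{thm}
For every odd $n\ge5$, there is a hyperbolic link $L$ with a reduced alternating projection having $t=t_1=6n^2$ and $\vol(S^3-L)\ge t\,\vo-O(\ln t)$.
\end{thm}

\begin{proof}
Let $H$ be the graph that divides the surface of the cube $[-n/2,n/2]^3$ into unit squares. Let $L$ be the alternating link whose projection is dual to $H$. It is hyperbolic by \cite{Men}. The only cycles of length at most four in $H$ are the boundaries of the squares. So by Andreev's theorem \cite{And}, the projection is the edge graph of a right-angled ideal polyhedron $P$. In this situation $\vol(S^3-L)\ge2\vol(P)$ \cite{CKP1,CKP3}.

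Send the vertex of $P$ corresponding to the central square on top of the cube to $\infty$. Let $H'$ be $H$ with the four vertices of that square deleted. It has $2t-12$ edges. Each vertex $v$ of $H'$ corresponds to a face of $P$ on a hemisphere of some radius $r_v$. For an edge $vw$, put $I_{vw}=\arctan(r_w/r_v)-\pi/4=-I_{wv}$. Coning the faces to $\infty$ gives
$$\vol(P)=\sum_{\text{edges of }H'}F(I_{vw}),\qquad F(x)=\Lambda(\pi/4+x)+\Lambda(\pi/4-x).$$
The angle sums at the centers of the hemispheres say that $I$ is a flow. It has a source of strength $\pi/4$ at each corner of the cube, and a sink of strength $\pi/4$ at each of the eight neighbors of the deleted square.

Let $J$ be any flow with the same sources and sinks and with $|J|\le\pi/4$. Since $F'(I_{vw})=\ln r_v-\ln r_w$, summation by parts gives $\sum F'(I)(J-I)=0$. The function $F$ is concave and even on $[-\pi/4,\pi/4]$, with $F(0)=\vo/4$. So
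$$\vol(P)\ge\sum F(J)\ge(2t-12)\vo/4-O\Big(\sum J^2\Big).$$

To choose $J$, take the part of $H'$ in the sector $0<y\le x$, omitting the edges lying in the plane $x=y$. It contains two corners of the cube and one sink. Send an electrical current of strength $\pi/8$ through it from each of these corners to the sink. Their sum is at most $\pi/4$ on every edge. The sector unfolds to the square grid in a trapezoid of fixed shape and size $n$. Its effective resistances are $O(\ln n)$, as one sees by spreading a unit flow through a wedge at each end (see \cite[Chapter 2]{LP}).

The eight images of the sector under the symmetries of the square share no edges, and each corner of the cube lies in two of them. Adding their flows gives an admissible $J$ with $\sum J^2=O(\ln n)$.
\end{proof}

\section{Comparisons of the Upper Bounds}

Let $v_k$ be the coefficient of a twist of length $k$ in (\ref{BCB}). Then $w_k\le v_k\le10\vt$, and $w_k<v_k$ for all $k\ge3$. Because of the logarithm, Theorem \ref{main} is stronger than each bound quoted in the introduction once $t$ exceeds an absolute constant.

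For small $t$ the additive constant matters. As in \cite{Adams}, we gain more by noting that a collapse affects neighboring twists. Fix a longest twist $T_0$. For any other twist $T$, let $k(T)$ be its length. Let $n_T$ be the number of corners that its crossings have in the two side regions of $T_0$, or 2 if that is smaller.

\begin{thm}
For any reduced projection of a hyperbolic link $L$,
$$\vol(S^3-L)\le\sum_{T\ne T_0}\min\{w_{k(T)},\ v_{k(T)}-\tfrac34n_T\}.$$
If the projection is alternating and twist reduced, with $t\ge3$ and $g_3\ge1$, this is strictly less than the BCB bound.
\end{thm}

\begin{proof}
Take $U=D=D'=o$ at $T_0$, so that $T_0$ contributes nothing. Every corner in its side regions gives a tetrahedron with a repeated vertex. We check that $V\le v_k-\frac34n_T$ for a twist $T$ of length $k$ with $n_T\geq1$.
\begin{itemize}
\item If $k=1$, three tetrahedra remain. If all are positive, their angles $\theta$ sum to $2\pi$. So in any case $V\le2\vt$.
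\item If $k=2$ or $3$, then $V\le(2k+2-n_T)\vt$.
\item If $k=4$ and $n_T=1$, then $V\le w_4<v_4-\frac34$.
\item If $k=4$ and $n_T=2$, then either four tetrahedra on one side vanish and $V\le6\vt$, or $E=E'=0$. In the latter case $V\le\vo+4\vt$, since four of the others form an octahedron.
\item If $k\ge5$, an end region removes one term of (\ref{ten}) and a side region removes two. So $V\le(10-n_T)\vt$.
\end{itemize}

Under the additional hypotheses the projection is prime \cite{Men}, so each side region of $T_0$ has a corner outside $T_0$. These corners do not all belong to one twist, since then $t=2$. If there were only two of them, their crossings would lie in different twists and each would touch both end regions of $T_0$. The projection would then not be twist reduced. Hence $\sum n_T\ge3$, and our bound is at most $\sum v_kt_k-v_m-\frac94$. Finally, $v_m+\frac94$ exceeds $10.10$, $11.48$ and $12.39$ for $m=3$, $m=4$ and $m\ge5$ respectively. Each of these is larger than the corresponding $a$.
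\end{proof}

When $g_3=0$, the coefficients in (\ref{BCB}) are already optimal. Our only gain is then the logarithm, and Adams's constants remain better for small projections. We have not computed a value of $\kappa$. Nor do we know whether the deficit can be $O(\ln t)$ when all twists have a fixed length $k\ge2$.

\end{document}
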